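# Phase segregation with long range interactions: breakdown of the Stefan limit at metastable interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giacomin and Lebowitz derived, by formal asymptotics, that on the diffusive time scale their nonlocal equation reduces to a Stefan problem whenever the bulk density is stable or metastable. We prove that in every dimension $d\ge2$ this reduction fails in the metastable case, if convergence is meant uniformly in time. We start from a smooth planar solution of the Stefan problem with arbitrarily weak supersaturation, and add a bulk perturbation which vanishes in $C^\infty$ in the sharp interface limit. Before any given time $T$, the wrong phase then occupies a volume at least $cT^2$, at distance at least $cT$ from the predicted interface.

## 1. Introduction

A lattice gas with an attractive Kac potential and particle conserving dynamics is described on large scales by the equation [GL1]

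$$\partial_t\rho=\nabla\cdot[\sigma(\rho)\nabla\mu],\qquad \mu=f'(\rho)-J_\epsilon*\rho,\qquad J_\epsilon(r)=\epsilon^{-d}J(r/\epsilon).\tag{1.1}$$

Here $\epsilon$ is the ratio of the interaction range to the size of the domains, and time is measured on the diffusive scale. The limit $\epsilon\to0$ was analyzed formally in [GL2], following Pego [P]. Statement 1 of [GL2] says that, for data taking stable or metastable values away from a smooth interface, the solution converges to that of a two-phase Stefan problem. Statement 2 gives the Mullins–Sekerka motion on a longer time scale. Both derivations postulate that the interface is stable.

The rigorous results known to us do not decide Statement 1 for metastable data with an interface.

- For the Cahn–Hilliard equation in one dimension, a Stefan limit is proved in [BBMN] and [De]. The data there realize the convexified free energy, which excludes a homogeneous metastable bulk.
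- For nonlocal aggregation models, [KMW] obtains such a limit assuming convergence of the energy.
- The works [ABC] and [Or] concern the Mullins–Sekerka scale, and [CO] concerns equilibrium fronts.

There is a classical reason for doubt. A front in contact with a supersaturated phase is linearly unstable [MS], and the well-posedness theory of the Stefan problem uses a sign condition which excludes this situation [HNS]. But linear instability does not contradict Statement 1. It produces corrugations whose amplitude is comparable to their short wavelength, and these might saturate and disappear in the limit. For the related fingering problems, [Ot] bounds the mixing zone from above, and [ST] gives asymptotic and numerical evidence that small surface tension has an effect of order one. What is needed here is a *lower* bound, valid in a regime where the solution has no known structure.

We prove such a bound. The picture is the following. A small periodic perturbation grows at the linear rate until the free energy relative to the Stefan solution becomes negative. A microscopic pattern in equilibrium with the local chemical potential cannot carry negative relative energy, unless it is the pure stable phase. That phase can only enter the metastable region by depressing the chemical potential, and this forces dissipation. The resulting differential inequality drives the relative energy to a macroscopic negative value, unless the solution has already moved away by a macroscopic amount.

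Several tools are borrowed: relative energies [Da], the sliding method [BN], inner parallel sets as in the Heintze–Karcher inequality [HK], and the use of domain variations to obtain the Gibbs–Thomson relation [LM].

Section 2 fixes the assumptions and Section 3 states the results. Section 4 studies equilibria in a constant field. Section 5 proves three estimates on the relative free energy, and Section 6 combines them.

## 2. The nonlocal equation

We work on the unit torus $T^d$, set $u=\rho-1/2$, and regard $f$ and $\sigma$ as functions of $u\in[-1/2,1/2]$. We write $a\asymp b$ when the ratio $a/b$ lies between two positive constants.

**The free energy and the mobility.** We make the assumptions of [GL2], with some additional regularity.

1. $J$ is smooth, nonnegative, radial and supported in the unit ball, and $\hat J=\int J>0$.
2. $f$ and $\sigma$ are even. The functions $\sigma$ and $\sigma f''$ are smooth on $[-1/2,1/2]$, with $\sigma f''>0$ and $\sigma\asymp\frac14-u^2$.
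3. $W(u)=f(u)-\hat Ju^2/2+\text{const}$ satisfies $W''<0$ for $|u|<u_s$ and $W''>0$ for $|u|>u_s$, for some $u_s\in(0,1/2)$.

It follows that $f$ is bounded and that $f'$ diverges logarithmically at $\pm1/2$. The inverse $g=(f')^{-1}:\mathbb R\to(-1/2,1/2)$ is increasing and Lipschitz. The *phases* $\pm u_*$ are the two minima of $W$, and we normalize $W(\pm u_*)=0$. Values with $u_s<|u|<u_*$ are *metastable*, and values with $|u|>u_*$ are *stable*.

**A particular case.** The assumptions hold for the model of [GL1], in which $f=\beta^{-1}[\rho\log\rho+(1-\rho)\log(1-\rho)]$ and $\sigma=\beta\rho(1-\rho)$, whenever $\beta\hat J>4$.

**The evolution problem.** Set

$$K_\epsilon u=\hat Ju-J_\epsilon*u,\qquad i_\epsilon(u)(r)=\frac14\int J_\epsilon(r-r')[u(r)-u(r')]^2\,dr'.$$

After a constant is added to $\mu$, equation (1.1) reads

$$\partial_tu=\nabla\cdot[\sigma(u)\nabla\mu],\qquad\mu=f'(u)-J_\epsilon*u=W'(u)+K_\epsilon u.\tag{2.1}$$

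The function $\mu$ is the variational derivative of $\int[W(u)+i_\epsilon(u)]$. For smooth data there is a unique global classical solution [GL2, Theorem 4.1 and Remark 4.1]. If $|u|<1/2$ initially, this persists, since at a spatial maximum $\partial_tu\le C_\epsilon(1/2-u)$, and similarly at a minimum.

## 3. The sharp interface limit

Write $x=r_1$ and $z=r_d$. Let $\Gamma=\{z=0\}\cup\{z=1/2\}$, and let $\mathrm d(r)$ be the distance from $\Gamma$. The constant $m_0>0$ below depends only on $f$ and $J$, and is fixed in Section 4.

**The planar Stefan solution.** Let $\bar u(z,t)$ be a smooth solution on $[0,1/2]\times[0,1]$ of

$$\partial_t\bar u=\partial_z[\sigma(\bar u)\partial_z\bar\mu],\qquad\bar\mu=W'(\bar u),\qquad\bar u=-u_*\ \text{ at }z=0,\tfrac12 .\tag{3.1}$$

We require that $\bar u$ is metastable with $0<\bar\mu\le m_0/2$ in the interior, and that $\partial_z\bar\mu\neq0$ at both ends. Such solutions exist with $\bar\mu$ as small as we like. Indeed, solve (3.1) from $-u_*$ plus a small nonnegative bump and shift the origin of time forward. The strong maximum principle and Hopf's lemma give the required properties.

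Extend $\bar u$ and $\bar\mu$ to $T^d$ as odd functions of $z$. Then $\bar u$ jumps between the two phases across $\Gamma$, while $\bar\mu$ is $C^{1,1}$ and the flux $\sigma(\bar u)\partial_z\bar\mu$ is continuous. Thus $\bar u$ is a classical solution of the Stefan problem of [GL2, Statement 1], with an interface at rest. Moreover

$$|\bar\mu|\asymp\mathrm d,\qquad|\partial_t\bar\mu|\le C|\bar\mu|.\tag{3.2}$$

**The initial condition.** Let $u^\epsilon_{\rm pl}(z)$ be smooth odd functions with $\sup_\epsilon\|u^\epsilon_{\rm pl}\|_\infty<1/2$, converging to $\bar u(\cdot,0)$ in $L^1$. Fix a smooth even function $\Psi_0\ge0$, $\Psi_0\not\equiv0$, supported in $\{1\le|s|\le2\}$. For a large integer $N$ put $\lambda=1/N$, $k=2\pi N$, and

$$u(\cdot,0)=u^\epsilon_{\rm pl}+p_N,\qquad p_N=e^{-\sqrt N}\cos(kx)\,\Psi_0(kz).\tag{3.3}$$

The perturbation $p_N$ vanishes near $\Gamma$ and tends to zero in $C^\infty$ as $N\to\infty$.

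**The wrong phase.** For the solution $u$ of (2.1), (3.3), define

$$\Sigma(t)=\{0<z<\tfrac12,\ u>u_*/2\}\cup\{-\tfrac12<z<0,\ u<-u_*/2\}.$$

On this set $u$ and $\bar u$ have opposite signs and $|u-\bar u|\ge u_*$.

**Theorem 3.1.** *Let $d\ge2$. There are $c_*>0$ and $N_0$ with the following property. For every $N\ge N_0$ there is $\epsilon_0(N)>0$ such that, for all $\epsilon\le\epsilon_0(N)$ and all $T\in[4N^{-1/3},1]$,*

$$\sup_{0\le t\le T}\big|\{r\in\Sigma(t):\ \mathrm d(r)\ge c_*T\}\big|\ \ge\ c_*T^2 .$$

The constant $c_*$ does not depend on $N$. Choosing $N=N_\epsilon\to\infty$ so slowly that $\epsilon\le\epsilon_0(N_\epsilon)$ and $\epsilon N_\epsilon\to0$ gives the following.

**Corollary 3.2.** *There are solutions $u^\epsilon$ of (2.1) with $u^\epsilon(\cdot,0)-u^\epsilon_{\rm pl}\to0$ in $C^\infty(T^d)$ such that, for every $T\in(0,1]$,*

$$\liminf_{\epsilon\to0}\ \sup_{0\le t\le T}\|u^\epsilon(t)-\bar u(t)\|_{L^1(\{\mathrm d\ge c_*T\})}\ \ge\ c_*u_*T^2 .$$

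*Remark 1.* These data can be taken in the class considered in [GL2]. Let $U_*$ be the odd instanton joining $-u_*$ to $u_*$ [GL2, Proposition 4.2]. Let $\phi$ be the signed distance from $\Gamma$, positive where $\bar u>0$, and let $b=u_*\operatorname{sign}\phi$. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1/16]$ and to $0$ beyond $1/8$. Take

$$u^\epsilon_{\rm pl}=b+\chi(\mathrm d)\,[U_*(\phi/\epsilon)-b]+[1-\chi(\mathrm d/\epsilon)]\,[\bar u(\cdot,0)-b].$$

Then $u^\epsilon(\cdot,0)$ equals the instanton up to $O(\epsilon)$ in the interfacial layer. Outside the layer it is stable or metastable, and away from $\Gamma$ it converges to $\bar u(\cdot,0)$ with all derivatives. Nevertheless, on no interval $[0,T]$ does $u^\epsilon$ converge to $\bar u$ uniformly in time, either in $L^1$ or locally uniformly away from $\Gamma$. In this sense Statement 1, and the stability postulate behind it, are false for metastable data.

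*Remark 2.* Metastability is the cause. For the analogous planar solutions with stable bulk values, convergence holds at rate $\sqrt\epsilon$ and is robust under perturbations (Remark 5.2).

*Remark 3.* As in other nonlinear instability theorems, for instance [Gr], the time at which the deviation occurs may depend on $\epsilon$. We do not identify the true limit, and we obtain no rate for $N_\epsilon$. Statement 2 of [GL2] is not affected.

The solution depends only on $(x,z)$. It solves the two-dimensional equation whose kernel is the marginal of $J$, and this kernel again satisfies assumption 1. From now on $d=2$.

## 4. Equilibria in a constant field

In this section we work in $\mathbb R^2$ with $\epsilon=1$, and drop the subscript $\epsilon$. Constants depend only on $f$ and $J$, and $m_0$ is decreased finitely many times.

For $0\le m\le m_0$ the equation $W'(s)=m$ has three roots $u_-<u_0<u_+$. The roots $u_\pm=u_\pm(m)$ are close to $\pm u_*$, and $u_+\ge u_*$. For $|s|\le1/2$ define

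$$R_m(s)=W(s)-W(u_-)-m(s-u_-),$$
$$q_m(s)=\min_\pm(s-u_\pm)^2,\qquad e_m(s)=\min\{(s-u_-)^2,\ (s-u_+)^2+m\}.$$

Since $W''(\pm u_*)>0$ and $-R_m(u_+)\asymp m$, Taylor's formula at $u_\pm$ gives

$$e_m\asymp q_m+m1_{\{s>u_*/2\}},\qquad|R_m|\le Ce_m,\qquad R_m\ge c\,q_m-Cm1_{\{s>u_*/2\}}.\tag{4.1}$$

Let $\mathcal Tw=g(J*w+m)$. This map preserves order, and for a constant $s$ the difference $\mathcal Ts-s$ has the sign of $m-W'(s)$. An *equilibrium in the field $m$* is a function $U$ on $\mathbb R^2$ with $U=\mathcal TU$. Equilibria are uniformly Lipschitz. They satisfy $u_-\le U\le u_+$, because $\sup U\le\mathcal T\sup U$ and $\inf U\ge\mathcal T\inf U$.

We use the following *touching principle*. Let $w_1\le w_2$ be continuous, with $w_1\le\mathcal Tw_1$ and $w_2\ge\mathcal Tw_2$. If they agree at a point $r$, then they agree everywhere. Indeed $J*(w_2-w_1)(r)=0$, so they agree on $r+\{J>0\}$. The open radial set $\{J>0\}$ generates the group $\mathbb R^2$.

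**Lemma 4.1.** *Let $0<m\le m_0$, and let $U\not\equiv u_+$ be an equilibrium in the field $m$. Then every closed ball of radius $C_1/m$ contains a point where $U\le u_*/2$.*

*Proof.* Let $j_0=\lceil1/m\rceil$, and suppose that $U>u_*/2$ on a ball $B_{a+j_0}$. Define $s_0=u_*/2$ and $s_{j+1}=g(\hat Js_j)$. By induction, $U\ge s_j$ on $B_{a+j_0-j}$. The sequence $s_j$ increases to $u_*$, at a geometric rate because $\hat J<f''(u_*)$. Hence $s=s_{j_0}$ satisfies $W(s)\le mu_*/2$, and therefore $R_m(s)\le-mu_*/2$.

Consider the functions $u_-+\varphi$ with $0\le\varphi\le(s-u_-)1_{B_a}$. They all lie below $U$. Their energy is

$$\int[R_m+i](u_-+\varphi)=\int[f(u_-+\varphi)-f(u_-)-f'(u_-)\varphi]-\frac12\int\varphi\,J*\varphi .$$

For the largest $\varphi$ this is at most $-\pi a^2mu_*/2+Ca$, which is negative if $a=C'/m$ with $C'$ large. The first term on the right is convex and the second is weakly continuous. So there is a minimizer $V=u_-+\varphi$, and $\varphi\not\equiv0$.

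Where $\varphi>0$, downward variations give $V\le\mathcal TV$ almost everywhere. Where $\varphi=0$ the same inequality holds, since $\mathcal TV\ge u_-$. Thus $w=\mathcal TV$ is continuous, $w\le\mathcal Tw$ and $w\le U$. Moreover $w-u_-$ is nonnegative, nonzero and compactly supported.

By the touching principle $U>u_-$ everywhere. No translate of $w$ lying below $U$ can touch $U$, since the two differ far away. Hence the set of $y$ with $w(\cdot-y)\le U$ is nonempty, closed and open. It follows that $U\ge s':=\max w>u_-$.

If $s'\ge\mathcal Ts'$, the touching principle would give $w\equiv s'$, which is impossible. So $W'(s')<m$, and thus $s'>u_0$. Now $\inf U>u_0$ and $W'(\inf U)\ge m$. This forces $U\equiv u_+$, a contradiction. ∎

The next lemma says that every equilibrium other than the stable phase costs a definite amount more than the metastable one. Let $\Lambda_L$ be the square of side $L\ge1$ centered at the origin.

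**Lemma 4.2.** *There are $c_1>0$ and $\delta\in(0,1/2)$ with the following property. Let $U\not\equiv u_+$ be an equilibrium in a field $m\in(0,m_0]$, and let $m'\le m_0$ satisfy $|m'-m|\le2\delta m$. Then*

$$\int_{\Lambda_L}[R_{m'}(U)+i(U)]\ \ge\ c_1\int_{\Lambda_L}e_{m'}(U)-CL/m .$$

*Proof.* Write $\Omega(w)=\int_{\Lambda_L}[R_m(w)+i(w)]$, and let $U_a(r)=\min_{|y|\le a}U(r+y)$. This function is uniformly Lipschitz in $(r,a)$ and nonincreasing in $a$. Also $U_a\ge\mathcal TU_a$, because every translate of $U$ is an equilibrium. By the symmetry of $J$, for almost every $a$,

$$\frac{d}{da}\Omega(U_a)=\int_{\Lambda_L}[f'(U_a)-J*U_a-m]\,\partial_aU_a+O(L)\le CL.$$

Hence $\Omega(U_j)\le\Omega(U)+CL/m$ for $0\le j\le j_1:=\lceil C_1/m\rceil$.

Let $V_j=|\{U_j>u_*/2\}\cap\Lambda_L|$. Lemma 4.1 gives $V_{j_1}=0$. If $U_j(r)>u_*/2\ge U_{j+1}(r)$, then $U_j$ takes the value $u_*/2$ within distance $1$ of $r$. The Lipschitz bound then gives $\int_{B_2(r)}q_m(U_j)\ge c$. Integrating over such $r$,

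$$V_j-V_{j+1}\le C\int_{\Lambda_L}q_m(U_j)+CL.$$

Put $Y_j=\Omega(U)+C'L/m+C'mV_j$. If $C'$ is large, (4.1) and the bound on $\Omega(U_j)$ give

$$Y_j\ge c\int_{\Lambda_L}q_m(U_j)+cL .$$

Therefore $Y_j-Y_{j+1}\le CmY_j$, and $Y_{j_1}\ge(1-Cm)^{j_1}Y_0\ge cY_0$. On the other hand $Y_0\ge c\int_{\Lambda_L}q_m(U)$, and $Y_0=Y_{j_1}+C'mV_0\ge C'mV_0$. By (4.1),

$$\Omega(U)+C'L/m=Y_{j_1}\ge c\int_{\Lambda_L}e_m(U).\tag{4.2}$$

To pass from $m$ to $m'$, write $u_-=u_-(m)$ and use the identity

$$R_{m'}(s)=R_m(s)-(m'-m)(s-u_-)+R_{m'}(u_-),$$

in which $R_{m'}(u_-)\ge c(m'-m)^2$. We have $\int_{\Lambda_L}[W'(U)-m]=-\int_{\Lambda_L}KU=O(L)$, and

$$|W'(U)-m-W''(u_-)(U-u_-)|\le C(U-u_-)^2\le Ce_m(U)/m .$$

Consequently

$$\Big|(m'-m)\int_{\Lambda_L}(U-u_-)\Big|\le C\delta\int_{\Lambda_L}e_m(U)+CL.$$

For small $\delta$ this is absorbed by (4.2). Since $e_{m'}\le C[e_m+(m'-m)^2]$, the lemma follows. ∎

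## 5. The relative free energy

We return to the solution $u$ of (2.1), (3.3) on $T^2$, for $0\le t\le1$. Constants $c,C$ may now depend on $\sigma$, $\bar u$ and $\Psi_0$, but never on $N$, $\epsilon$ or $t$. The symbol $o(1)$ denotes a quantity that tends to zero as $\epsilon\to0$ with $N$ fixed, uniformly in $t$.

**Symmetry.** By uniqueness,

$$u(x+\lambda/2,-z,t)=-u(x,z,t).\tag{5.1}$$

The same relation holds for $\mu$ and $\bar\mu$. A function satisfying (5.1) is $\lambda$-periodic in $x$. It has mean zero on $T^2$ and, if continuous, on each of the two lines of $\Gamma$.

**The functionals.** For $m<0$ set $R_m(s)=R_{-m}(-s)$ and $e_m(s)=e_{-m}(-s)$. Write

$$v=u-\bar u,\qquad\nu=\mu-\bar\mu,\qquad\sigma=\sigma(u),\qquad\bar\sigma=\sigma(\bar u),\qquad\bar W''=W''(\bar u),$$
$$R=R_{\bar\mu}(u)=W(u)-W(\bar u)-\bar\mu v,\qquad e=e_{\bar\mu}(u),$$

and define

$$G=\int[R+i_\epsilon(u)],\qquad E=\int[e+i_\epsilon(u)],\qquad\mathcal D=\int\sigma|\nabla\nu|^2,\qquad A=\int_\Sigma|\bar\mu| .$$

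The relative free energy $G$ has no sign, and we denote its positive and negative parts by $G_\pm$. By (3.2), $|\Sigma|^2\le CA$. Together with (4.1) this gives

$$|G|\le CE,\qquad G_-\le CA,\qquad E\le C(G_++A),\qquad|\Sigma|+\|v\|_1+\|v\|_2^2\le C\sqrt E.\tag{5.2}$$

**Truncation.** Because the mobility degenerates, we truncate $\nu$. Let $n=\max(-M,\min(\nu,M))$ and $S=\{|\nu|>M\}$. Since $J_\epsilon*u$ is bounded, we can fix $M>m_0$ so large that on $S$ the value $u$ has the sign of $\nu$ and $e\ge c$. Off $S$, the value $u$ stays in a compact subinterval of $(-1/2,1/2)$. Hence

$$|S|\le CE,\qquad\|n\|_{H^1}^2\le C\|\nabla n\|_2^2\le C\mathcal D.$$

The function $w=n-K_\epsilon u$ is bounded, and it equals $W'(u)-W'(\bar u)$ off $S$. Taylor's formula and $\sigma(u_*)=\sigma(-u_*)$ give

$$|w-\bar W''v|\le Cv^2,\qquad|w|+|\sigma-\bar\sigma|\le C\sqrt e,\qquad\big(|\bar\mu|+1_{\Sigma^c}\big)v^2\le Ce.\tag{5.3}$$

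It follows that

$$\sigma\nabla\nu=\bar\sigma\nabla n+\mathbf j,\qquad\mathbf j=(\sigma-\bar\sigma)\nabla n+1_S\,\sigma\nabla\nu,\qquad\|\mathbf j\|_1\le C\sqrt{E\mathcal D}.\tag{5.4}$$

Finally, since $K_\epsilon$ is symmetric,

$$\Big|\int\varphi\,K_\epsilon u\Big|\le\|K_\epsilon\varphi\|_1\le C\epsilon\|\varphi\|_{BV}.\tag{5.5}$$

**Lemma 5.1 (dissipation).** $G'\le-\frac12\mathcal D+CE+C\epsilon$.

*Proof.* Since $\partial_t[W(\bar u)-\bar\mu\bar u]=-\bar u\,\partial_t\bar\mu$, we have

$$G'=-\int\sigma\nabla\nu\cdot\nabla\mu-\int v\,\partial_t\bar\mu=-\mathcal D-\int(\bar\sigma\nabla n+\mathbf j)\cdot\nabla\bar\mu-\int v\,\partial_t\bar\mu .$$

The flux $\bar\sigma\nabla\bar\mu$ is continuous across $\Gamma$. So (3.1) gives $-\int\bar\sigma\nabla n\cdot\nabla\bar\mu=\int n\,\partial_t\bar\mu/\bar W''$, and

$$G'=-\mathcal D-\int\mathbf j\cdot\nabla\bar\mu+\int\frac{\partial_t\bar\mu}{\bar W''}\,\big[K_\epsilon u+w-\bar W''v\big].$$

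The second term is bounded by (5.4). The last is at most $C\epsilon+CE$, by (3.2), (5.3) and (5.5). ∎

*Remark 5.2.* This proof uses neither the symmetry nor the dimension. It applies equally when $\bar u=u_+(\bar\mu)$ in $0<z<1/2$, so that the bulk is stable, provided $u_-$ and $u_+$ are exchanged in the definitions of $R_m$ and $e_m$. In that case $R\asymp e$, so $G\asymp E$. Gronwall's inequality then gives $\sup_{t\le1}\|v(t)\|_1\le C(\|v(0)\|_2+\sqrt\epsilon)$ for arbitrary smooth data.

The next estimate is the main step. It shows that negative relative energy forces a dissipation much larger than $|G|$.

**Proposition 5.3.** *There is $E_0>0$, independent of $N\ge8$, such that at every time at which $E\le E_0$,*

$$E+G_-\le C\big(G_++\lambda\mathcal D+\mathcal D^2\big)+o(1).$$

*Proof.* Let $\Delta=\|\nabla n\|_2^2$, and let $h(r)$ be the average of $n$ over $B_\epsilon(r)$. Then $h$ satisfies (5.1), and $\|\nabla h\|_2^2\le\Delta$. Fix a small $\kappa>0$. Call a point $r$ *regular* if $\int_{B_{\sqrt\epsilon}(r)}|\nabla n|^2\le\epsilon^{1/4}$. Call it *good* if it is regular and

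$$|\bar\mu(r)|\ge\kappa,\qquad|h(r)|\le\delta|\bar\mu(r)|,$$

with $\delta$ from Lemma 4.2. A maximal disjoint family of balls $B_{\sqrt\epsilon}$ centered at irregular points has at most $\epsilon^{-1/4}\Delta$ members. So the projection of the irregular set on either axis has measure at most $4\epsilon^{1/4}\Delta$.

We describe the argument in the strip $0<z<1/2$. The other strip is treated by changing the sign of $u$.

*Step 1: two types of good points.* Take $\epsilon\to0$, arbitrary times, and good points $r_\epsilon$, and rescale by $r=r_\epsilon+\epsilon y$. The Dirichlet integral is scale invariant in the plane. By Poincaré's inequality, $n-h(r_\epsilon)\to0$ in $L^2_{\rm loc}(dy)$.

Along a subsequence, $\bar\mu(r_\epsilon)\to m'$ and $\bar\mu(r_\epsilon)+h(r_\epsilon)\to m$, where $m\in[\kappa/2,m_0]$ and $|m-m'|\le2\delta m$. Since $|m-m'|<M$, the untruncated $\mu$ tends to $m$ locally in measure. The functions $J_\epsilon*u$ are uniformly Lipschitz in $y$, and $u=g(J_\epsilon*u+\mu)$. So, along a further subsequence, $u$ converges in $L^1_{\rm loc}(dy)$ to an equilibrium $U$ in the field $m$, and $J_\epsilon*u\to J*U$ locally uniformly.

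Define the continuous function

$$P(r)=\min\{J_\epsilon*u(r'):\ |r'-r|\le2C_1\epsilon/\kappa\}.$$

If $U\equiv u_+$, then $\lim P(r_\epsilon)\ge\hat Ju_*$. Otherwise Lemma 4.1 and $J*U=f'(U)-m$ give

$$\lim P(r_\epsilon)\le f'(u_*/2)<\hat Ju_*/2 .$$

Thus, for small $\epsilon$, $P\ne\frac34\hat Ju_*$ at every good point. Call a good point *converted* if $P>\frac34\hat Ju_*$, and *unconverted* otherwise. The type is constant on every connected set of good points.

At a converted point $J_\epsilon*v\ge\frac34\hat Ju_*$, because $J_\epsilon*\bar u<0$ there. By (5.2),

$$|\{\text{converted points}\}|\le C\sqrt E.\tag{5.6}$$

*Step 2: the energy.* Let $H(r)$ be the average of $R+i_\epsilon(u)-c_1e$ over the square $r+\epsilon\Lambda_L$, so that $\int H=G-c_1\int e$. After decreasing $c_1$, (4.1) gives $H\ge-C|\bar\mu|-C\epsilon L$ everywhere.

Along any sequence of unconverted good points, the limit $U$ of Step 1 is not $u_+$. Lemma 4.2 therefore gives $H\ge-C/(\kappa L)-o(1)$, uniformly on these points. Let $B$ be the set of all other points. Then

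$$c_1\int e\le G+C\int_B|\bar\mu|+\frac C{\kappa L}+o(1).\tag{5.7}$$

*Step 3: the size of $B$.* We claim that, if $E_0$ is small,

$$\int_B|\bar\mu|\le C(\lambda\Delta+\Delta^2+\kappa^2)+o(1).\tag{5.8}$$

This is trivial if $\Delta$ exceeds a fixed small constant, so assume that it does not. We treat the region $0<z\le1/4$; the region next to $z=1/2$ is analogous. There $c_0z\le\bar\mu\le Cz$. Put $b=\delta c_0/2$. A regular point is good as soon as $z\ge\kappa/c_0$ and $|h|\le2bz$.

Let $h_j(z)$ be the Fourier coefficient of $h$ at frequency $jk$ in $x$. By symmetry $h_0(0)=0$. For $j\neq0$, the one-dimensional trace inequality gives $|h_j(0)|^2\le Ck^{-1}(j^2k^2\|h_j\|_2^2+\|h_j'\|_2^2)$. Hence

$$\int_0^1h(x,0)^2dx\le C\lambda\Delta.\tag{5.9}$$

Let $\alpha(x)=\int_0^{1/4}|\partial_zh|^2dz$. Since $|h(x,z)|\le|h(x,0)|+\sqrt{z\alpha(x)}$, we have

$$|h(x,z)|\le bz\qquad\text{for}\quad\zeta(x):=\frac{2|h(x,0)|}b+\frac{4\alpha(x)}{b^2}\le z\le\frac14.\tag{5.10}$$

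By Chebyshev's inequality there is a line $x=x_0$ free of irregular points on which $\zeta(x_0)\le C(\sqrt{\lambda\Delta}+\Delta)$. Set $\zeta_0=\max(\zeta(x_0),\kappa/c_0)$. The segment $I=\{x_0\}\times[\zeta_0,1/4]$ consists of good points.

Next let $\beta(z)=\int_0^1|\partial_xh|^2dx$. By periodicity, the oscillation of $h$ on the horizontal line at height $z$ is at most $\lambda\sqrt{\beta(z)}$. Let $Z$ be the set of $z\in[\lambda,1/4]$ such that $\lambda^2\beta(z)>b^2z^2$ or the line at height $z$ contains an irregular point. Then

$$|Z|\le C\Delta,\qquad\int_Zz\,dz\le C\lambda\Delta+o(1).$$

If $\max(\lambda,\zeta_0)\le z\le1/4$ and $z\notin Z$, the whole line at height $z$ is good and meets $I$. All these lines therefore have the same type. They cover an area at least $1/16$, so by (5.6) they are unconverted when $E_0$ is small. The region $\lambda\le z\le1/4$ thus contributes at most $C(\zeta_0^2+\lambda\Delta)+o(1)$ to (5.8).

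It remains to treat $z\le\lambda$. Let $c'$ be a small constant. If $\Delta\ge c'\lambda$, this region contributes at most $C\lambda^2\le C\lambda\Delta$.

If $\Delta<c'\lambda$ and $\kappa\le c_0\lambda$, then $\zeta_0\le\lambda$ and $|Z|<\lambda$. So there is an unconverted good line at a height $z_1\in[\lambda,2\lambda]$. Consider a vertical line free of irregular points on which $\zeta(x)\le\lambda$. By (5.10), its segment from height $\max(\zeta(x),\kappa/c_0)$ to height $z_1$ is good, and hence unconverted. The region $z\le\lambda$ therefore contributes at most

$$C\int_0^1\min(\zeta,\lambda)^2dx+C\kappa^2+o(1)\le C\int_0^1\big[h(x,0)^2+\lambda\alpha(x)\big]dx+C\kappa^2+o(1).$$

With (5.9), this proves (5.8).

Insert (5.8) into (5.7), and choose first $\kappa$ small and then $L$ large. We obtain

$$c_1\int e+G_-\le G_++C(\lambda\mathcal D+\mathcal D^2)+o(1).$$

Since $\int i_\epsilon(u)\le G_++C\int e$, the proposition follows. ∎

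Our last estimate recovers the Mullins–Sekerka growth rate without any assumption on the shape of the interface. Let $a(t)=\partial_z\bar\mu(0,t)$, and fix $z_0\in(0,1/4)$ such that $\partial_z\bar\mu\ge c$ for $|z|\le z_0$. For $|z|\le1/2$ define

$$\Psi(z)=(e^{-k|z|}-e^{-kz_0})_+,\qquad\psi=\cos(kx)\Psi(z),\qquad\ell(t)=\int\psi\,v .$$

**Lemma 5.4 (the unstable mode).** *Let $X=E+\mathcal D$ and $\omega(t)=k\,\sigma(u_*)a(t)/u_*$. Then*

$$|\ell'-\omega\ell|\le C\sqrt{\lambda\mathcal D}+C\lambda^{-2}(X+X^{3/4})+o(1).$$

*Proof.* Let $n_k(z)=\int_0^1\cos(kx)\,n\,dx$ and $\gamma=n_k(0)$. Then $\|n_k\|_2\le C\lambda\sqrt{\mathcal D}$ and $\|n_k\|_{H^1}\le C\sqrt{\mathcal D}$. We express both $\ell$ and $\ell'$ in terms of $\gamma$.

*Step 1: domain variation.* Let $\varphi$ be Lipschitz, with norm $\|\varphi\|$ in $W^{1,\infty}$. Primes will denote evaluation at $r'$. Symmetrizing and integrating by parts,

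$$\int K_\epsilon u\;\varphi\,\partial_zu=-\frac14\iint(u-u')^2\big[(\partial_z\varphi+\partial_{z'}\varphi')J_\epsilon+(\varphi-\varphi')\,\partial_zJ_\epsilon\big],$$

where the kernels are evaluated at $r-r'$. The bracket is bounded by $C\|\varphi\|\epsilon^{-2}1_{\{|r-r'|\le\epsilon\}}$. We also have

$$\int_{|y|\le1}(1-\cos\xi\cdot y)\,dy\le C\min(1,|\xi|^2)\le C\int J(y)(1-\cos\xi\cdot y)\,dy .$$

By Parseval's identity, the double integral is therefore $O(\|\varphi\|E)$.

Next we remove the part of $\nu$ lost in the truncation. On $\{\nu>M\}$ we have $\frac12-u\le C\sigma$ and $(\frac12-u)\nu\le C$. Hence

$$\int(\nu-M)_+\varphi\,\partial_zu=\int(\tfrac12-u)\,\partial_z[(\nu-M)_+\varphi]=O\big(\|\varphi\|(|S|+\sqrt{|S|\mathcal D})\big)=O(\|\varphi\|X).$$

The set $\{\nu<-M\}$ is treated in the same way. Multiplying $\mu=W'(u)+K_\epsilon u$ by $\varphi\,\partial_zu$ and integrating by parts now gives

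$$\int[W(u)-\bar\mu u]\,\partial_z\varphi-\int u\,\varphi\,\partial_z\bar\mu-\int u\,\partial_z(n\varphi)=O(\|\varphi\|X).$$

The function $W(\bar u)-\bar\mu\bar u$ is continuous across $\Gamma$, and its derivative is $-\bar u\,\partial_z\bar\mu$. Subtract the corresponding identity for $\bar u$. Using $\int|R|\le CE$ and $\|v\|_2\le CE^{1/4}$, we obtain

$$\int v\,\varphi\,\partial_z\bar\mu+\int\bar u\,\partial_z(n\varphi)=O\big(\|\varphi\|(X+X^{3/4})\big).$$

Take $\varphi=\psi/\partial_z\bar\mu$, so that $\|\varphi\|\le C/\lambda$. On the support of $\varphi$, the derivative $\partial_z\bar u$ equals $\partial_z\bar\mu/\bar W''$ plus a jump of $-2u_*$ at $z=0$. Therefore

$$\ell=\int\frac{\Psi\,n_k}{\bar W''}\,dz-\frac{2u_*}a\Psi(0)\,\gamma+O\big(\lambda^{-1}(X+X^{3/4})\big).$$

Since $\|\Psi\|_2\le C\sqrt\lambda$ and $\Psi(0)=1-e^{-kz_0}$, this becomes

$$\ell=-\frac{2u_*}a\gamma+O(\lambda^{3/2}\sqrt{\mathcal D})+O\big(\lambda^{-1}(X+X^{3/4})\big).\tag{5.11}$$

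*Step 2: conservation of mass.* Functions of $z$ alone are orthogonal to $\cos(kx)$. So (2.1) and (5.4) give

$$\ell'=-\int\bar\sigma\nabla\psi\cdot\nabla n-\int(\sigma-\bar\sigma)\,\partial_z\bar\mu\,\partial_z\psi+O(\lambda^{-1}X).$$

In the first integral, replacing $\bar\sigma$ by $\sigma(u_*)$ costs at most $C\|z\nabla\psi\|_2\sqrt{\mathcal D}\le C\sqrt{\lambda\mathcal D}$. Moreover

$$\int\nabla\psi\cdot\nabla n=\int(\Psi'n_k'+k^2\Psi n_k)\,dz=2k\gamma+O(k^2e^{-kz_0}\sqrt{\mathcal D}).$$

In the second integral write

$$\sigma-\bar\sigma=\frac{\sigma'(\bar u)}{\bar W''}\,(n-K_\epsilon u)+\varrho .$$

By (5.3), $|\varrho|\le Ce$ off $\Sigma$ and $|\varrho|\le C\sqrt e$ on $\Sigma$. Thus $\|\varrho\|_1\le CE^{3/4}$ by (5.2). The term containing $K_\epsilon u$ is $o(1)$ by (5.5). The term containing $n$ is at most $C\|\Psi'\|_2\|n_k\|_2\le C\sqrt{\lambda\mathcal D}$. Altogether,

$$\ell'=-2k\sigma(u_*)\gamma+O(\sqrt{\lambda\mathcal D})+O\big(\lambda^{-1}(X+X^{3/4})\big)+o(1).$$

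Eliminating $\gamma$ by (5.11) proves the lemma. ∎

## 6. Proof of Theorem 3.1

Let $C_2$ be the constant multiplying $E$ in Lemma 5.1. We first show that, if $E_0$ and $\lambda$ are small, then

$$C_2E\le CG_++\tfrac14\mathcal D+o(1)\qquad\text{whenever }E\le E_0.\tag{6.1}$$

If $\mathcal D$ is below a small constant $\mathcal D_0$, this follows from Proposition 5.3. If $\mathcal D\ge\mathcal D_0$, it holds once $E_0\le\mathcal D_0/(4C_2)$. Lemma 5.1 now gives

$$G'\le-\tfrac14\mathcal D+CG_++o(1)\qquad\text{whenever }E\le E_0.\tag{6.2}$$

Set $\theta=\sqrt\lambda\,e^{-\sqrt N}$. We take $N$ large, and then $\epsilon$ so small that all $o(1)$ terms are at most $\theta^4$. At time zero $\|v\|_2^2\le C\theta^2+o(1)$, and $\int i_\epsilon(u)\le C\|v\|_2^2+C\epsilon$. Hence

$$E(0)+|G(0)|\le C\theta^2,\qquad\ell(0)=\int\psi\,p_N\ge c\sqrt\lambda\,\theta .$$

By (6.2) and Gronwall's inequality, $G\le C\theta^2$ up to the first time at which $E=E_0$. We claim that

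$$\sup_{t\le T}A(t)\ge cT^2.\tag{6.3}$$

If $E$ reaches $E_0$ in $[0,T]$, then at the first such time (5.2) gives $A\ge cE_0-C\theta^2$, and (6.3) holds. So assume that $E\le E_0$ on $[0,T]$.

*The relative energy becomes negative.* Let $t_1=\lambda^{1/3}$, and suppose that $G>-\theta^2$ on $[0,t_1]$. Integrating (6.2) and then (6.1) gives $\int_0^{t_1}X\,dt\le C\theta^2$.

Let $\Phi(t)=\int_0^t\omega$, so that $\Phi(t)\ge ct/\lambda$ and $\int_0^{t_1}e^{-2\Phi}dt\le C\lambda$. By Lemma 5.4 and Hölder's inequality,

$$e^{-\Phi(t_1)}\ell(t_1)\ \ge\ c\sqrt\lambda\,\theta-C\lambda\theta-C\lambda^{-2}\theta^{3/2}\ \ge\ \tfrac c2\sqrt\lambda\,\theta .$$

Thus $\ell(t_1)\ge c\lambda\exp(cN^{2/3}-N^{1/2})$. For large $N$ this contradicts $|\ell|\le1$. Hence $y=-G$ reaches the value $\theta^2$ by time $t_1$.

*The negative energy becomes macroscopic.* Whenever $y\ge\theta^2/2$, Proposition 5.3 gives $y\le C(\lambda\mathcal D+\mathcal D^2)$. With (6.2), this implies

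$$y'\ge c\min\big(y/\lambda,\ \sqrt y\,\big).$$

So $y$ keeps increasing. It reaches $\lambda^2$ within an additional time $C\lambda\log(\lambda^2/\theta^2)\le C\sqrt\lambda$, and after that $(\sqrt y)'\ge c$. Since $T\ge4\lambda^{1/3}$, we have $t_1+C\sqrt\lambda\le T/2$, and therefore $y(T)\ge cT^2$. By (5.2), $A(T)\ge c\,y(T)$. This proves (6.3).

Finally, (3.2) gives, for any $c_*>0$,

$$A\le C(c_*T)^2+C\,\big|\Sigma\cap\{\mathrm d\ge c_*T\}\big| .$$

Choosing $c_*$ small and using (6.3) completes the proof. ∎
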